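\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the sharp interface limit\\ for a diffuse interface model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rocca and Scala on the sharp interface limit of a Cahn--Hilliard system with nutrient. A pointwise identity shows that the error in the Gibbs--Thomson law is bounded linearly by the excess of diffuse over sharp surface energy. The energy balance bounds the excess by this same error, so both vanish by Gronwall's lemma. No varifolds and no gamma convergence of gradient flows are used. All powers $s\geq1$ of the Laplacian are treated together, and the multiplicity-one property, originally assumed for $s\leq 3/2$, becomes part of the conclusion.
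\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B25, 35K57, 35R35, 35R11, 92B05.

\section{Introduction}

In continuum models of tumor growth, the boundary between tumor and host tissue is described either as a moving surface or as a layer of small width $\eps$. The second description leads to a Cahn--Hilliard equation for the tumor phase $u$, coupled with a reaction-diffusion equation for a nutrient $\sigma$ (see, e.g., \cite{HZO}). Formal expansions relate the two descriptions as $\eps\to0$ \cite{Hil,GLSS}. Rocca and Scala \cite{RS} justified this limit for the system
\begin{equation}\label{PDE}
\begin{cases}
\dot u+A^sv=2\sigma+u-v,\\
\dot\sigma+A^s\sigma=-(2\sigma+u-v),\\
v=-\eps\Delta u+\eps^{-1}W'(u),\qquad W(u)=(u^2-1)^2,
\end{cases}
\end{equation}
in $\Om\times(0,T)$, where $\Om\subset\R^3$, $A$ is the Neumann Laplacian and $s\geq1$. Their main result \cite[Theorem 5.8]{RS} concerns well-prepared data and a regular limit interface $\Gamma$. It states that $v$ and $\sigma$ converge strongly, and that the limits satisfy the first two equations together with the Gibbs--Thomson law $v=-c_Wk$ on $\Gamma$. Here $k$ is the mean curvature and $c_W$ is a constant.

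The delicate point is that several diffuse layers might collapse onto one sheet of $\Gamma$, or cancel away from it. In \cite{RS} this is excluded by hypothesis when $s\leq3/2$, while for $s>3/2$ the authors appeal to the varifold theorem of R\"oger and Tonegawa \cite{RT}. They then obtain the Gibbs--Thomson law as in Le \cite{Le}, and conclude with the scheme of Sandier and Serfaty \cite{SS}. For the Cahn--Hilliard and Ohta--Kawasaki equations, Le \cite{Le2} removed the multiplicity hypothesis by means of theorems of Tonegawa, R\"oger and Sch\"atzle on varifolds and an iteration over short time intervals.

Other approaches lead to different statements. Varifold solutions, in the sense of \cite{Chen}, are obtained for tumor models in \cite{MR,RR}. One may also start from a smooth solution of the limit problem and prove that it is stable, without assuming anything on the limit of the phase fields. This is done in \cite{FTW} for \eqref{PDE} with $s=1$ and specially constructed data, by matched expansions and a spectral estimate as in \cite{ABC}. For the Cahn--Hilliard equation, Dong \cite{Dong} recently obtained sharp rates with a relative entropy optimized over displacements of the interface; see also \cite{FHLS} for the Mullins--Sekerka flow.

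Our aim is to prove the theorem of \cite{RS} directly, without first establishing either multiplicity one or the Gibbs--Thomson law. Let $D(t)\geq0$ be the amount by which the diffuse surface energy asymptotically exceeds the sharp one, and let $\dot\Gamma$ be the normal velocity. The argument runs as follows.
\begin{itemize}
\item[Step 1] The two evolution equations are linear in $(u,v,\sigma)$, so they pass to the weak limit.
\item[Step 2] The energy balance gives
$$D(t)\leq 2\int_0^t\!\!\int_{\Gamma(\tau)}(v+c_Wk)\,\dot\Gamma\,d\HH^2d\tau .$$
\item[Step 3] A pointwise identity gives, for every $g$ of class $C^1$,
$$\Big|\int_0^t\!\!\int_{\Gamma(\tau)}(v+c_Wk)\,g\,d\HH^2d\tau\Big|\leq C_g\int_0^tD(\tau)\,d\tau .$$
\item[Step 4] The choice $g=\dot\Gamma$ and Gronwall's lemma give $D=0$. The Gibbs--Thomson law and the strong convergences follow.
\end{itemize}
The result, Theorem \ref{main}, needs no multiplicity hypothesis for any $s\geq 1$, and it needs $\Gamma$ of class $C^2$ only, in place of $C^3$. The outside tools are textbook ones: compact embeddings, calculus on moving surfaces, and the chain rule for convex functionals.

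Several ideas in the proof are borrowed. The function $\psi$ and the compactness argument in Lemma \ref{compact} go back to Modica and Mortola \cite{MM,Mod}, and the use of the stress tensor to Luckhaus and Modica \cite{LM}. The relative energy \eqref{rho} and the use of test fields that are constant along normals come from the work of Fischer, Laux and Simon \cite{FLS} on the Allen--Cahn equation; Lemma \ref{key} is a condensed variant of their computation. A Gronwall argument for an energy excess already appears in \cite{SS}. What we add is the observation that these ideas suffice once the relative energy is taken with respect to the limit interface itself, which is not yet known to obey the Gibbs--Thomson law. The distance between two different interfaces, which has to be controlled in \cite{Dong,FHLS}, then never enters.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{setting} collects the notation. Section \ref{energies} contains two lemmas on the energy at a fixed time, and Section \ref{flow} the estimates for \eqref{PDE}. The hypotheses, the main theorem and its proof are in Section \ref{sharp}.

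\section{Space setting and notation}\label{setting}

Throughout, $\Om\subset\R^3$ is a smooth bounded domain, $s\geq1$, and $\eps\in(0,1)$ runs through a sequence tending to zero. Constants $C$ do not depend on $\eps$ or on time.

\paragraph{Powers of the Laplacian.} We put $V=H^1(\Om)$ and $H=L^2(\Om)$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $H$. Let $A$ be the operator $-\Delta$ with homogeneous Neumann conditions. On $H^s_n:=D(A^{s/2})$ we use
$$a_s(w,z):=(A^{s/2}w,A^{s/2}z),\qquad \|w\|_s^2:=a_s(w,w)+\|w\|^2 .$$
The dual space is $H^{-s}_n$, with norm $\|\cdot\|_{-s}$, and $A^s+I:H^s_n\to H^{-s}_n$ is the Riesz isomorphism. We have $C_c^\infty(\Om)\subset H^s_n\subset V$, and the embeddings $V\subset H\subset H^{-s}_n$ are compact.

\paragraph{Moving interfaces.} A \emph{regular interface} on $[0,T^*]$ is a compact set $\Gamma=\bigcup_t\{t\}\times\Gamma(t)\subset[0,T^*]\times\Om$, together with partitions $\Om=\Om^+(t)\cup\Gamma(t)\cup\Om^-(t)$, with the following properties. The sets $\bigcup_t\{t\}\times\Om^\pm(t)$ are relatively open, and near each point of $\Gamma$ they have the form $\{\pm f>0\}$, where $f(t,x)$ is of class $C^2$ and $\nabla f\neq0$. In other words, the $\Gamma(t)$ are closed surfaces in $\Om$ moving in a $C^2$ way. We set
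$$\chi(t):=\chi_{\Om^+(t)}-\chi_{\Om^-(t)} .$$

Let $d(t,\cdot)$ be the signed distance from $\Gamma(t)$, positive in $\Om^+(t)$. For small $\delta>0$ the tube $U:=\{|d|\leq2\delta\}$ is compact in $[0,T^*]\times\Om$. On $U$ the function $d$ is $C^2$, the nearest point projection $\pi=x-d\,\nabla d$ is $C^1$, and $\pi$ and $\nabla d$ are constant along the normal segments. On $\Gamma(t)$,
$$\nu:=\nabla d,\qquad k:=\Delta d,\qquad \dot\Gamma:=\partial_td$$
are the normal pointing into $\Om^+(t)$, the mean curvature and the normal velocity. Thus $k<0$ and $\dot\Gamma>0$ when $\Om^+(t)$ is a growing ball. The trace maps $V\to L^2(\Gamma(t))$ are uniformly bounded. The Gauss--Green formula and the transport formulas (see, e.g., \cite[Chapter 2]{PS}) read
\begin{gather}
\io\chi(t)\dive Z\,dx=-2\int_{\Gamma(t)}Z\cdot\nu\,d\HH^2,\label{gauss}\\
\frac{d}{dt}\io\chi(t)\,w\,dx=2\int_{\Gamma(t)}\dot\Gamma\,w\,d\HH^2,\qquad
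\frac{d}{dt}\HH^2(\Gamma(t))=-\int_{\Gamma(t)}k\,\dot\Gamma\,d\HH^2,\label{transport}
\end{gather}
for $w\in V$ and $Z\in V^3$ with compact support in $\Om$.

Fix $\eta\in C_c^\infty(-2\delta,2\delta)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-\delta,\delta]$. For $g\in C^1(U)$ define the $C^1$ vector fields
$$\xi:=\eta(2d)\,\nabla d,\qquad X:=\eta(d)\,g(t,\pi)\,\nabla d,$$
extended by zero outside $U$. Let $DX=(\partial_jX_i)_{ij}$. The field $\xi$ is supported in $\{|d|<\delta\}$, where $X$ is constant along the normal segments. Hence
\begin{equation}\label{fields}
\begin{gathered}
|\xi|\leq1\quad\text{and}\quad DX\,\xi=0\qquad\text{in }\Om,\\
\xi=\nu,\quad X=g\nu\quad\text{and}\quad\dive X=gk\qquad\text{on }\Gamma(t).
\end{gathered}
\end{equation}

\section{Energies and preliminary results}\label{energies}

For $w\in V$ let
$$e^\eps(w):=\frac\eps2|\nabla w|^2+\frac{W(w)}\eps,\qquad M^\eps(w):=\io e^\eps(w)\,dx,$$
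and put
$$\psi(y):=\int_0^y\sqrt{2W(z)}\,dz,\qquad c_W:=\psi(1)=\int_{-1}^1\sqrt{W(z)/2}\,dz .$$
The sharp surface energy of $w\in BV(\Om;\{-1,1\})$ is $M^0(w):=c_W|Dw|(\Om)$, so that $M^0(\chi(t))=2c_W\HH^2(\Gamma(t))$. With $\varphi:=u+\sigma$, the total energies of \cite{RS} are
\begin{equation}\label{E}
E^\eps(\varphi,\sigma):=M^\eps(u)+(u,\sigma)+\frac32\|\sigma\|^2+\frac12a_s(\sigma,\sigma),
\end{equation}
and $E^0$, defined in the same way with $M^0$. Since $y^2\leq W(y)+2$,
\begin{equation}\label{coerc}
\|u\|^2\leq M^\eps(u)+2|\Om|,\qquad E^\eps(\varphi,\sigma)\geq\frac12M^\eps(u)+\frac12\|\sigma\|_s^2-|\Om| .
\end{equation}

\begin{remark}
In the arXiv version of \cite{RS}, $c_W$ is printed as $\int_{-1}^1W$ and the factor $2$ is missing from the definition of $M^0$. We use the normalization of \cite{Le2,RT}, for which $M^0$ is the gamma limit of $M^\eps$.
\end{remark}

Now fix a regular interface and a time $t$, which we omit from $\xi$ and $X$. For $w\in V$ set
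$$p:=\sqrt\eps\,\nabla w,\qquad q:=\sqrt{2W(w)/\eps},\qquad r:=p-q\xi .$$
Then $e^\eps(w)=\frac12(|p|^2+q^2)$ and $\nabla\psi(w)=qp$, whence $|\nabla\psi(w)|\leq e^\eps(w)$. The \emph{relative energy} density
\begin{equation}\label{rho}
\rho^\eps(w):=e^\eps(w)-\xi\cdot\nabla\psi(w)=\frac12|r|^2+\frac12(1-|\xi|^2)q^2
\end{equation}
therefore satisfies $\frac12|r|^2\leq\rho^\eps(w)\leq2e^\eps(w)$.

\begin{lemma}\label{compact}
Let $M^\eps(w^\eps)\leq C$ and $w^\eps\to w$ in the sense of distributions. Then $w\in BV(\Om;\{-1,1\})$ and $w^\eps\to w$ in $L^3(\Om)$. If moreover $w=\chi(t)$, then
\begin{gather}
\io Y\cdot\nabla\psi(w^\eps)\,dx\to2c_W\int_{\Gamma(t)}Y\cdot\nu\,d\HH^2\qquad\text{for all }Y\in C_c(\Om;\R^3),\label{weakpsi}\\
M^\eps(w^\eps)-\io\rho^\eps(w^\eps)\,dx\to M^0(w).\label{excess}
\end{gather}
In particular $\liminf M^\eps(w^\eps)\geq M^0(w)$.
\end{lemma}

\begin{proof}
Since $\io W(w^\eps)\,dx\leq C\eps$, the sequence $w^\eps$ is bounded in $L^4(\Om)$. As $\psi$ has cubic growth and $|\nabla\psi(w^\eps)|\leq e^\eps(w^\eps)$, the sequence $\psi(w^\eps)$ is bounded in $W^{1,1}(\Om)$, hence precompact in $L^1(\Om)$. The map $\psi$ is a homeomorphism of $\R$, so every subsequence of $w^\eps$ has a further subsequence converging a.e. By the $L^4$ bound this convergence holds in $L^3(\Om)$, and the limit must be $w$. Thus $w^\eps\to w$ in $L^3(\Om)$, $|w|=1$ a.e.\ by Fatou's lemma, and $\psi(w^\eps)\to\psi(w)=c_Ww$ in $L^1(\Om)$.

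The gradients $\nabla\psi(w^\eps)$ are bounded in $L^1(\Om)$, so $w\in BV(\Om)$ and they converge weakly* to $c_WDw$ as measures. By \eqref{gauss} this is \eqref{weakpsi}, and the choice $Y=\xi$ gives \eqref{excess}.
\end{proof}

The next lemma is the core of the proof. Its right-hand side is \emph{linear} in the relative energy; a square root would be of no use in Gronwall's lemma.

\begin{lemma}\label{key}
Let $w\in H^2(\Om)$ be such that $\mu:=-\eps\Delta w+\eps^{-1}W'(w)\in V$, and set $Y:=(\dive X)\,\xi-(DX)^{T}\xi$. Then $Y\cdot\nu=gk$ on $\Gamma(t)$, and
\begin{equation}\label{keyineq}
\Big|\io w\dive(\mu X)\,dx-\io Y\cdot\nabla\psi(w)\,dx\Big|\leq C\|DX\|_\infty\io\rho^\eps(w)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{fields}. Since $w\in H^2(\Om)\subset L^\infty(\Om)$, the tensor $e^\eps(w)I-p\otimes p$ is of class $W^{1,1}$, and its divergence is $\mu\nabla w$. Integrating by parts twice,
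$$\io w\dive(\mu X)\,dx=-\io\mu\nabla w\cdot X\,dx=\io\big(e^\eps(w)\dive X-p\cdot DX\,p\big)\,dx .$$
Now $p=r+q\xi$ and $DX\,\xi=0$, so $DX\,p=DX\,r$ and
$$p\cdot DX\,p=r\cdot DX\,r+q\,\xi\cdot DX\,p=r\cdot DX\,r+\big((DX)^T\xi\big)\cdot\nabla\psi(w).$$
Together with $e^\eps(w)=\rho^\eps(w)+\xi\cdot\nabla\psi(w)$, this yields the pointwise identity
$$e^\eps(w)\dive X-p\cdot DX\,p-Y\cdot\nabla\psi(w)=\rho^\eps(w)\dive X-r\cdot DX\,r .$$
We conclude because $|r|^2\leq2\rho^\eps(w)$.
\end{proof}

\section{The approximate gradient flow}\label{flow}

By a solution of \eqref{PDE} with data $(u_0^\eps,\sigma_0^\eps)\in V\times H^s_n$ we mean a triple
\begin{gather*}
u^\eps\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Om))\cap H^1(0,T;H^{-s}_n),\\
v^\eps\in L^2(0,T;H^s_n),\qquad \sigma^\eps\in H^1(0,T;H)\cap L^2(0,T;H^{2s}_n),
\end{gather*}
which attains the data and, for a.e.\ $t$, satisfies $\partial_nu^\eps=0$ on $\partial\Om$, $v^\eps=-\eps\Delta u^\eps+\eps^{-1}W'(u^\eps)$, and
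\begin{align}
\dot u^\eps+(A^s+I)v^\eps&=u^\eps+2\sigma^\eps&&\text{in }H^{-s}_n,\label{equ}\\
\dot\sigma^\eps+A^s\sigma^\eps+2\sigma^\eps&=v^\eps-u^\eps&&\text{in }H.\label{eqs}
\end{align}
These are the solutions considered in \cite{RS}, where the system is written for $(\varphi^\eps,\sigma^\eps)$ as the gradient flow of $E^\eps$. What follows applies to any family of them.

We use two standard energy relations. First, let $z\in H^1(0,T;H)\cap L^2(0,T;H^{2s}_n)$ solve $\dot z+A^sz+2z=f$, and put $N(z):=\|z\|_s^2+\|z\|^2$. Then $z\in C([0,T];H^s_n)$, and testing with $\dot z$ gives
\begin{equation}\label{linear}
N(z(t))+\int_0^t\|\dot z\|^2d\tau\leq N(z(0))+\int_0^t\|f\|^2d\tau .
\end{equation}
The second relation comes from testing \eqref{equ} with $v^\eps$.

\begin{lemma}\label{chain}
For every $t\in[0,T]$,
\begin{equation}\label{balance}
M^\eps(u^\eps(t))+\int_0^t\|v^\eps\|_s^2\,d\tau=M^\eps(u_0^\eps)+\int_0^t(u^\eps+2\sigma^\eps,v^\eps)\,d\tau .
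\end{equation}
\end{lemma}

\begin{proof}
We only have to justify that $\frac d{dt}M^\eps(u^\eps)=\langle\dot u^\eps,v^\eps\rangle$. Recall the chain rule \cite[Lemme 3.3]{Br}: if $\Phi$ is proper, convex and lower semicontinuous on a Hilbert space $K$, and if $w\in H^1(0,T;K)$ and $h\in L^2(0,T;K)$ satisfy $h\in\partial\Phi(w)$ a.e., then $\Phi(w)$ is absolutely continuous on $[0,T]$ with derivative $(h,\dot w)_K$.

Take $K=H^{-s}_n$ and $\Phi:=M^\eps+\lambda\|\cdot\|_{-s}^2$, extended by $+\infty$ outside $V$. By Ehrling's lemma, the quadratic form $\frac\eps2\|\nabla w\|^2-\frac2\eps\|w\|^2+\lambda\|w\|_{-s}^2$ is nonnegative for $\lambda=\lambda(\eps)$ large. The remaining part of $\Phi$ is $\eps^{-1}\io(w^4+1)\,dx$, so $\Phi$ is convex. Its sublevel sets are weakly compact in $V$, hence closed in $K$. For a.e.\ $t$, the derivative of $\Phi$ at $u^\eps(t)$ in a direction $z\in V$ is $(h(t),z)_K$ with $h:=(A^s+I)v^\eps+2\lambda u^\eps$. Thus $h\in\partial\Phi(u^\eps)$ and the chain rule applies. It remains to subtract $\lambda\frac d{dt}\|u^\eps\|_{-s}^2$.
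\end{proof}

\begin{prop}\label{apriori}
Assume $E^\eps(u_0^\eps+\sigma_0^\eps,\sigma_0^\eps)\leq C$. Then $M^\eps(u^\eps(t))\leq C$ on $[0,T]$, and along a subsequence
\begin{align*}
&u^\eps\rightharpoonup u\ \text{ in }H^1(0,T;H^{-s}_n),&&u^\eps(t)\to u(t)\ \text{ in }H\text{ for all }t,\\
&\sigma^\eps\rightharpoonup\sigma\ \text{ in }H^1(0,T;H)\cap L^2(0,T;H^{2s}_n),&&\sigma^\eps(t)\to\sigma(t)\ \text{ in }H\text{ for all }t,\\
&v^\eps\rightharpoonup v\ \text{ in }L^2(0,T;H^s_n).
\end{align*}
Moreover $u(t)\in BV(\Om;\{-1,1\})$ for all $t$, and $u^\eps\to u$, $\sigma^\eps\to\sigma$ strongly in $L^2(0,T;H)$.
\end{prop}

\begin{proof}
Let $y:=M^\eps(u^\eps)+\frac14N(\sigma^\eps)$. By \eqref{coerc}, $y(0)\leq C$. Add to \eqref{balance} one quarter of \eqref{linear}, written for \eqref{eqs}. By Young's inequality and \eqref{coerc},
$$(u^\eps+2\sigma^\eps,v^\eps)+\tfrac14\|v^\eps-u^\eps\|^2\leq\tfrac34\|v^\eps\|^2+C(1+y),$$
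and therefore
$$y(t)+\frac14\int_0^t\big(\|v^\eps\|_s^2+\|\dot\sigma^\eps\|^2\big)\,d\tau\leq C+C\int_0^ty\,d\tau .$$
Gronwall's lemma bounds the left-hand side. Equations \eqref{equ} and \eqref{eqs} then bound $\dot u^\eps$ in $L^2(0,T;H^{-s}_n)$ and $A^s\sigma^\eps$ in $L^2(0,T;H)$. This gives the weak convergences. Since $u^\eps(t)$ is bounded in $H$ and $\sigma^\eps(t)$ in $H^s_n$, the Arzel\`a--Ascoli theorem gives $u^\eps\to u$ in $C([0,T];H^{-s}_n)$ and $\sigma^\eps\to\sigma$ in $C([0,T];H)$. The other claims follow from Lemma \ref{compact}, applied at each $t$, and dominated convergence.
\end{proof}

\section{The sharp interface limit}\label{sharp}

\subsection{Hypotheses}

Let $(u^\eps,v^\eps,\sigma^\eps)$ be solutions of \eqref{PDE}, and write $\varphi_0^\eps:=u_0^\eps+\sigma_0^\eps$.
\begin{itemize}
\item[(H1)] The data are well prepared: $(\varphi_0^\eps,\sigma_0^\eps)\to(\varphi_0,\sigma_0)$ in $L^1(\Om)\times L^1(\Om)$, and $E^\eps(\varphi_0^\eps,\sigma_0^\eps)\to E^0(\varphi_0,\sigma_0)<+\infty$.
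\end{itemize}
We fix a subsequence and a limit $(u,v,\sigma)$ as in Proposition \ref{apriori}, and set $\varphi:=u+\sigma$ and $u_0:=\varphi_0-\sigma_0$. Then $u(0)=u_0$ and $\sigma(0)=\sigma_0$.
\begin{itemize}
\item[(H2)] For some $T^*\in(0,T]$ there is a regular interface $\Gamma$ on $[0,T^*]$ such that $u(t)=\chi(t)$ for $t\in[0,T^*]$.
\end{itemize}
Hypothesis (H1) is the one made in \cite{RS}. Hypothesis (H2) is a weaker form of their (HP2), in which the closed surfaces $\Gamma(t)$ move in a $C^3$ way and the functions $u^\eps(t)$ are $C^3$. They further assume either $s>3/2$ (HP1), or $s\in[1,3/2]$ together with the convergence \eqref{mult} below (HP1bis). We need neither.

The hypotheses imply that
\begin{equation}\label{data}
M^\eps(u_0^\eps)\to M^0(u_0),\qquad\sigma_0^\eps\to\sigma_0\ \text{ strongly in }H^s_n .
\end{equation}
Indeed, $u_0^\eps\to u_0$ and $\sigma_0^\eps\to\sigma_0$ in $H$, and $\sigma_0^\eps\rightharpoonup\sigma_0$ in $H^s_n$ by \eqref{coerc}. By \eqref{E} and (H1), the sum $M^\eps(u_0^\eps)+\frac12a_s(\sigma_0^\eps,\sigma_0^\eps)$ tends to $M^0(u_0)+\frac12a_s(\sigma_0,\sigma_0)$. Each summand satisfies the corresponding liminf inequality, the first by Lemma \ref{compact}. So each of them converges.

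\subsection{Convergence of the flows}

We identify $\dot\Gamma(t)$ with the element $w\mapsto\int_{\Gamma(t)}\dot\Gamma\,w\,d\HH^2$ of $H^{-s}_n$.

\begin{theorem}\label{main}
Let $s\geq1$ and assume {\rm(H1)} and {\rm(H2)}. Then, for a.e.\ $t\in[0,T^*]$,
\begin{align}
2\dot\Gamma&=-A^sv+\varphi+\sigma-v&&\text{in }H^{-s}_n,\label{f1}\\
\dot\sigma&=-A^s\sigma+v-\varphi-\sigma&&\text{a.e.\ in }\Om,\label{f2}\\
v&=-c_Wk&&\HH^2\text{-a.e.\ on }\Gamma(t),\label{GT}\\
A^sv&=\varphi+\sigma-v&&\text{a.e.\ in }\Om^+(t)\cup\Om^-(t).\label{bulk}
\end{align}
Moreover,
\begin{equation}\label{strong}
v^\eps\to v\ \text{ in }L^2(0,T^*;H^s_n),\qquad\sigma^\eps\to\sigma\ \text{ in }C([0,T^*];H^s_n).
\end{equation}
Finally, for every $t\in[0,T^*]$ and $\zeta\in C(\overline\Om)$,
\begin{equation}\label{mult}
\io\zeta\,e^\eps(u^\eps(t))\,dx\to2c_W\int_{\Gamma(t)}\zeta\,d\HH^2 .
\end{equation}
\end{theorem}

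\begin{proof}
For $t\in[0,T^*]$ and $g\in C^1(U)$ define
\begin{gather*}
D^\eps(t):=\io\rho^\eps(u^\eps(t))\,dx,\qquad D(t):=\limsup_{\eps\to0}D^\eps(t),\\
G(t;g):=2\int_0^t\!\!\int_{\Gamma(\tau)}(v+c_Wk)\,g\,d\HH^2d\tau .
\end{gather*}
The functions $D^\eps$ and $D$ are measurable, nonnegative and uniformly bounded.

\medskip\noindent\textbf{Step 1: the linear equations.} By Proposition \ref{apriori} we may pass to the weak limit in \eqref{equ} and \eqref{eqs}. Since $u+2\sigma=\varphi+\sigma$, and $\dot u=2\dot\Gamma$ by \eqref{transport}, we obtain \eqref{f1} and \eqref{f2}. Testing \eqref{f1} with functions in $C_c^\infty(\Om\setminus\Gamma(t))$ shows that away from $\Gamma(t)$ the distribution $A^sv(t)$ is the $L^2$ function given in \eqref{bulk}.

\medskip\noindent\textbf{Step 2: the energy balance.} By \eqref{data} and Proposition \ref{apriori}, the right-hand side of \eqref{balance} converges to
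\begin{align*}
M^0(u_0)+\int_0^t(u+2\sigma,v)\,d\tau
&=M^0(u_0)+\int_0^t\|v\|_s^2\,d\tau+2\int_0^t\!\!\int_{\Gamma(\tau)}v\,\dot\Gamma\,d\HH^2d\tau\\
&=M^0(u(t))+\int_0^t\|v\|_s^2\,d\tau+G(t;\partial_td).
\end{align*}
The first equality is \eqref{f1} tested with $v$, and the second is the area formula in \eqref{transport}. On the left-hand side of \eqref{balance}, by \eqref{excess} and the weak convergence of $v^\eps$,
\begin{align*}
M^\eps(u^\eps(t))&=M^0(u(t))+D^\eps(t)+o(1),\\
\int_0^t\|v^\eps\|_s^2\,d\tau&=\int_0^t\|v\|_s^2\,d\tau+\int_0^t\|v^\eps-v\|_s^2\,d\tau+o(1).
\end{align*}
Hence, for every $t\in[0,T^*]$,
\begin{equation}\label{A}
\lim_{\eps\to0}\Big(D^\eps(t)+\int_0^t\|v^\eps-v\|_s^2\,d\tau\Big)=G(t;\partial_td).
\end{equation}

\medskip\noindent\textbf{Step 3: the error in the Gibbs--Thomson law.} Fix $g\in C^1(U)$. Apply Lemma \ref{key} to $w=u^\eps(\tau)$, $\mu=v^\eps(\tau)$ for a.e.\ $\tau$, and integrate over $(0,t)$. Since $u^\eps\to u$ in $L^2(0,T;H)$ and $v^\eps\rightharpoonup v$ in $L^2(0,T;V)$, formulas \eqref{gauss} and \eqref{fields} give
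$$\int_0^t\!\!\io u^\eps\dive(v^\eps X)\,dx\,d\tau\to\int_0^t\!\!\io u\dive(vX)\,dx\,d\tau=-2\int_0^t\!\!\int_{\Gamma(\tau)}v\,g\,d\HH^2d\tau .$$
By \eqref{weakpsi} and dominated convergence in time,
$$\int_0^t\!\!\io Y\cdot\nabla\psi(u^\eps)\,dx\,d\tau\to2c_W\int_0^t\!\!\int_{\Gamma(\tau)}k\,g\,d\HH^2d\tau .$$
The difference of these two limits is $-G(t;g)$. Fatou's lemma, applied to the bounded sequence $D^\eps$ on the right-hand side of \eqref{keyineq}, now yields
\begin{equation}\label{B}
|G(t;g)|\leq C_g\int_0^tD(\tau)\,d\tau .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.} As $\partial_td\in C^1(U)$, \eqref{A} and \eqref{B} give
$$D(t)\leq G(t;\partial_td)\leq C\int_0^tD(\tau)\,d\tau\qquad\text{for all }t\in[0,T^*].$$
By Gronwall's lemma, $D\equiv0$. Then $G(T^*;g)=0$ for every $g\in C^1(U)$ by \eqref{B}, which is \eqref{GT}. In particular the limit in \eqref{A} vanishes, and for $t=T^*$ this is the first convergence in \eqref{strong}. The second follows from \eqref{data} and from \eqref{linear} with $z=\sigma^\eps-\sigma$, because the source $f=(v^\eps-v)-(u^\eps-u)$ tends to zero in $L^2(0,T^*;H)$. Finally, $e^\eps(u^\eps)=\rho^\eps(u^\eps)+\xi\cdot\nabla\psi(u^\eps)$, so \eqref{mult} follows from $D(t)=0$ and \eqref{weakpsi} with $Y=\zeta\xi$.
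\end{proof}

The jump conditions found in \cite{RS} for $s=1$ and $s=2$ follow as well. Let $n:=-\nu$, and let $[\,\cdot\,]$ denote the trace from $\Om^+(t)$ minus the trace from $\Om^-(t)$.

\begin{corollary}
Let $s\in\{1,2\}$ and assume {\rm(H1)} and {\rm(H2)}. Then, for a.e.\ $t\in[0,T^*]$,
$$\Big[\frac{\partial(A^{s-1}v)}{\partial n}\Big]=-2\dot\Gamma\qquad\text{on }\Gamma(t).$$
\end{corollary}

\begin{proof}
Let $z:=A^{s-1}v(t)\in H$. By \eqref{f1}, $Az=\varphi+\sigma-v-2\dot\Gamma$, and the right-hand side belongs to $V'$. Thus $z\in V$ and
$$\io\nabla z\cdot\nabla w\,dx=(\varphi+\sigma-v,w)-2\int_{\Gamma(t)}\dot\Gamma\,w\,d\HH^2\qquad\text{for all }w\in V .$$
In each of $\Om^\pm(t)$ we have $-\Delta z=\varphi+\sigma-v\in L^2$, so both normal derivatives exist in $H^{-1/2}(\Gamma(t))$. Green's formula in the two sets gives the claim.
\end{proof}

\end{document}
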